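# Matter on a higher-spin background: exact action, all-order currents and Huygens' principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basile, Dhasmana and Skvortsov coupled a scalar field to conformal higher-spin fields by means of Fedosov quantization. Their action was shown to be gauge invariant only up to boundary terms in momentum space. It was evaluated for connections linear in momenta, and it gave the higher-spin currents to first order in the curvature. We remove these three limitations. For every flat connection the action reduces to an explicit cocycle of the Fock representation, which is invariant for unrestricted parameters and applies to matter in any Hermitian vector bundle. The scalar currents of all spins are obtained to all orders in the curvature from a ratio of van Vleck determinants. As an application, an analytic Lorentzian background with spins at most two solves the equations of conformal higher-spin gravity if and only if its wave operator satisfies Huygens' principle.

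## 1 Introduction

Conformal higher-spin gravity is determined by the way its fields couple to a free scalar, since its action is the logarithmic divergence of the scalar determinant [1–3]. Over flat space, Segal described this coupling completely with Weyl symbols [2]. Over a curved space the problem is harder. Grigoriev and Tseytlin set up a covariant symbol calculus for it [4], and Beccaria and Tseytlin worked out spin three in four dimensions [5]. A covariant action for the higher-spin fields themselves was built in [6] from the Feigin–Felder–Shoikhet (FFS) cocycle [7].

The closest work to ours is that of Basile, Dhasmana and Skvortsov [8], who proposed the matter action

$$S[\phi]=\mathrm{Tr}_A(F*\mathcal W_\phi).\tag{1.1}$$

Here $A$ is a flat connection, $F$ encodes the kinetic operator, $\mathcal W_\phi$ is a fibrewise Wigner function, and $\mathrm{Tr}_A$ is the FFS trace. The construction is reviewed in [9], and its recursions are used in [10] to compute heat kernel coefficients.

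The trace is cyclic only up to total derivatives in momentum space, so the authors of [8] expected that the gauge parameters would have to be restricted. They evaluated (1.1) for $A$ linear in momenta, which excludes frame-like higher-spin fields. They also found the currents to first order in the curvature, and left open the field redefinition needed to compare them with [5].

We obtain the following results.

1. For every $A$, the momentum integral in (1.1) can be done exactly. The gauge variation of the resulting Lagrangian is an explicit exact form on spacetime, with no condition on the parameters. The same formula couples spinors and other matter fields (Theorem 1).

2. For any metric, the currents of all spins are generated by
$$\mathcal J(x,u)=\frac{\Delta(x,x_+)^{1/2}\,\Delta(x,x_-)^{1/2}}{\Delta(x_-,x_+)}\;\bar\phi(x_-)\,\phi(x_+),\qquad x_\pm=\exp_x(\pm u/2),\tag{1.2}$$
where $\Delta$ is the van Vleck determinant (Theorem 2). This also corrects the first-order formula of [8] from spin four on, and supplies the missing field redefinition.

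3. The field equations of conformal higher-spin gravity, for all spins and all even $n\ge4$, take a closed form on backgrounds with spins at most two. For analytic Lorentzian backgrounds they are equivalent to Huygens' principle (Theorem 3).

Several ingredients are known. Reading a cocycle of the Weyl algebra in terms of simplices is an idea used by Sharapov and Skvortsov for the FFS cocycle [11]. Fedosov related his connection on a cotangent bundle to the exponential map [12]. Quantization at the geodesic midpoint, with various choices of weight, is studied in [13–15]. What we determine is the weight selected by the action (1.1). We also use known conformally invariant pairings [16–18] and classical theorems on Huygens' principle [19–21].

Section 2 fixes conventions, and Section 3 constructs the cocycle and the action. Section 4 treats the currents and the field equations, and Section 5 discusses the scope of the results. Appendices A and B contain the computations behind Theorems 1 and 2.

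## 2 Elements of the Fedosov construction

We use the conventions of [8], extended to matrices. Spacetime $\mathscr X$ is oriented, has dimension $n$, and carries a vielbein $e^a$ of any signature with volume form $\mathrm{vol}$.

**Weyl algebra and Fock space.** Put $\deg y^a=\deg p_a=1$ and $\deg\hbar=2$. We consider series in $y,p,\hbar^{\pm1}$ whose degree is bounded below and which have finitely many terms in each degree. The Weyl algebra $\mathcal A$ consists of $r\times r$ matrices of such series, with the Moyal product, so that $[y^a,p_b]_*=\hbar\,\delta^a_b$. The Fock space consists of columns $\Phi(y)$, on which $p_a$ acts as $-\hbar\,\partial/\partial y^a$ in Weyl ordering. A scalar field has $r=1$.

Fix a non-degenerate Hermitian form on $\mathbb C^r$. The adjoint $a^\dagger$ and the conjugate row $\bar\Phi$ are taken with respect to this form, together with $\hbar\to-\hbar$.

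It is convenient to work with the elements

$$a=\alpha(y)\,e^{-v\cdot p/\hbar},\tag{2.1}$$

whose Taylor coefficients in $v$ produce all monomials in $p$. They act on columns and rows by

$$(a\Phi)(y)=\alpha(y+\tfrac v2)\,\Phi(y+v),\qquad(\bar\Psi a)(y)=\bar\Psi(y-v)\,\alpha(y-\tfrac v2),\tag{2.2}$$

and $\overline{a\Phi}=\bar\Phi a^\dagger$.

**Background and matter.** A background consists of a self-adjoint one-form $A=e^ap_a+(\text{degree}\ge2)$ and a self-adjoint zero-form $F$, both valued in $\mathcal A$. Together with the matter field they obey

$$dA+\tfrac1\hbar A*A=0,\qquad dF+\tfrac1\hbar[A,F]_*=0,\qquad d\Phi+\tfrac1\hbar A\Phi=0.\tag{2.3}$$

The lowest-degree part of the covariant derivative is $-e^a\partial/\partial y^a$. Fedosov's recursion [22] therefore determines $F$ and $\Phi$ uniquely and locally from $f=F|_{y=0}$ and $\phi=\Phi|_{y=0}$. We write $F=\tau(f)$ and $\Phi=\tau(\phi)$.

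The gauge transformations are

$$\delta A=d\xi+\tfrac1\hbar[A,\xi]_*,\qquad\delta F=\tfrac1\hbar[F,\xi]_*+\{F,w\}_*,\qquad\delta\Phi=-(\tfrac1\hbar\xi+w)\Phi,\tag{2.4}$$

where $\xi$ and $w$ are self-adjoint and $w$ is covariantly constant.

**The gravitational connection.** For $r=1$, there is a unique flat connection

$$A=e^ap_a+\omega^a{}_b\,y^bp_a+\gamma\tag{2.5}$$

in which $\omega$ is the Levi-Civita connection and $\gamma$ is linear in $p$, is $O(y^2)$, and satisfies $y^ae_a^\mu\gamma_\mu=0$ [8, §2]. It defines the quantization map $\hat f\phi=\tau(f)\tau(\phi)|_{y=0}$ on symbols polynomial in $p$.

## 3 Fock cocycle and quadratic actions

**The cocycle.** For $1\ge t_1\ge\dots\ge t_n\ge0$, introduce the commuting operators

$$z_j=\hbar\sum_{i=1}^nt_i\,\partial_{p_i}-\hbar\sum_{i=1}^j\partial_{p_i},\qquad j=0,\dots,n.$$

For a row $\bar\Psi$, a column $\Xi$ and $a_i\in\mathcal A$, define

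$$\begin{aligned}\mathcal V(\bar\Psi|a_1,\dots,a_n|\Xi)=\int d^nt\;&\det(\partial_{p_1},\dots,\partial_{p_n})\;\bar\Psi(z_0)\\&\times a_1\big(\tfrac{z_0+z_1}2,p_1\big)\cdots a_n\big(\tfrac{z_{n-1}+z_n}2,p_n\big)\,\Xi(z_n)\Big|_{p_i=0}.\end{aligned}\tag{3.1}$$

The integrand is Taylor expanded in the $z_j$, with all momentum derivatives placed on the left. The map $\mathcal V$ is homogeneous of degree $-n$. It is therefore defined on our series, and multilinear identities need only be checked on polynomials. If the $a_i$ are polynomial in $p$, the Taylor expansion terminates.

Take $a_i$ of the form (2.1), with $\alpha_i$, $\bar\Psi$ and $\Xi$ polynomial. Put $b_0=0$ and $b_j=v_1+\dots+v_j$. Then $z_0=-\sum_it_iv_i$ and $z_j=z_0+b_j$. The determinant in (3.1) is $\hbar^{-n}$ times the Jacobian of $t\mapsto z_0$. By (2.2),

$$\mathcal V(\bar\Psi|a_1,\dots,a_n|\Xi)=\hbar^{-n}\int_{[-b_0,\dots,-b_n]}\bar\Psi(z)\,(a_1\cdots a_n\Xi)(z)\,d^nz,\tag{3.2}$$

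where the domain is the oriented affine simplex with the listed vertices.

This formula implies the cocycle identity

$$\begin{aligned}\mathcal V(\bar\Psi a_1|a_2,\dots,a_{n+1}|\Xi)&+\sum_{j=1}^n(-1)^j\,\mathcal V(\bar\Psi|\dots,a_j*a_{j+1},\dots|\Xi)\\&+(-1)^{n+1}\,\mathcal V(\bar\Psi|a_1,\dots,a_n|a_{n+1}\Xi)=0.\end{aligned}\tag{3.3}$$

To see this, let $C=\bar\Psi\,(a_1\cdots a_{n+1}\Xi)$ and number the terms from $0$ to $n+1$. Term $j$ integrates $\hbar^{-n}C\,d^nz$ over the face of $[-b_0,\dots,-b_{n+1}]$ that omits $-b_j$. For $j\ge1$ this is immediate from (3.2). For $j=0$, (2.2) shows that the integrand is $C(z-v_1)$, and we translate the simplex by $-v_1$. The alternating sum is thus the integral of a closed form over a boundary, and it vanishes. Expanding in the $v_i$ proves (3.3) for all arguments.

**Descent.** With wedge products understood, put

$$\langle\bar\Psi,\Xi\rangle=\mathcal V(\bar\Psi|A,\dots,A|\Xi),\qquad K(\bar\Psi|a|\Xi)=\sum_{k=1}^n(-1)^{k-1}\,\mathcal V(\bar\Psi|A,\dots,a,\dots,A|\Xi),$$

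where $a$ occupies the $k$-th slot. Suppose that

$$\hbar\,dA=-A*A,\qquad\hbar\,d\bar\Psi=\bar\Psi A,\qquad\hbar\,d\Xi=-A\Xi.\tag{3.4}$$

We claim that, for any $\mathcal A$-valued function $\epsilon$,

$$\delta A=\hbar\,d\epsilon+[A,\epsilon]_*,\quad\delta\bar\Psi=\bar\Psi\epsilon,\quad\delta\Xi=-\epsilon\,\Xi\quad\Longrightarrow\quad\delta\langle\bar\Psi,\Xi\rangle=\hbar\,dK(\bar\Psi|\epsilon|\Xi).\tag{3.5}$$

On a manifold of any dimension, at a point where (3.4) holds, $\hbar\,d\langle\bar\Psi,\Xi\rangle$ is the left side of (3.3) with all $a_i=A$. So it vanishes there.

Apply this observation on $\mathscr X\times\mathbb R$, with extra coordinate $\lambda$, to

$$A+\lambda\,\delta A+\hbar\,\epsilon\,d\lambda,\qquad\bar\Psi+\lambda\,\delta\bar\Psi,\qquad\Xi+\lambda\,\delta\Xi.$$

These fields satisfy (3.4) at $\lambda=0$, because the $d\lambda$ components of (3.4) are the three variations in (3.5). Their $n$-form is $\langle\bar\Psi,\Xi\rangle_\lambda+\hbar\,d\lambda\wedge K_\lambda$. Its closure at $\lambda=0$ is the claim.

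**The action.** As in [8, App. A], the Wigner function of two formal series is $\Xi*\delta(p)*\bar\Psi$. In each degree it is a distribution supported at $p=0$. In particular, $\mathcal W_\phi=\Phi*\delta(p)*\bar\Phi$.

**Theorem 1.** *For any solution of (2.3), with any dependence of $A$ on $p$ and any rank $r$, let*

$$L=\mathcal V(\bar\Phi|A,\dots,A|F\Phi),\qquad S=\int_{\mathscr X}L.\tag{3.6}$$

*(a) The form $L$ is globally defined. For $r=1$ it equals the momentum integral of the integrand of (1.1), up to a constant depending only on $n$.*

*(b) Under every transformation (2.4),*

$$\delta L=dK(\bar\Phi|\,\xi-\hbar w\,|F\Phi).\tag{3.7}$$

*Hence $S$ is invariant for compactly supported $\phi$, with no further condition on $\xi$ or $w$.*

*(c) The form $L$ is real up to an exact form, and the matter equation of motion is $F\Phi=0$.*

*Proof.* Part (a) is proved in Appendix A.

For (b), take $\epsilon=\xi/\hbar-w$. Since $w$ is covariantly constant, $\delta A=\hbar\,d\epsilon+[A,\epsilon]_*$. Since $\hbar^\dagger=-\hbar$, conjugating (2.4) gives $\delta\bar\Phi=\bar\Phi\epsilon$. Substitution gives $\delta(F\Phi)=-\epsilon F\Phi$. So (3.5) applies and yields (3.7).

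For (c), take $\epsilon=F$ in (3.5). Then $\delta A=0$, and we obtain Green's identity

$$\langle\bar\Psi F,\Xi\rangle-\langle\bar\Psi,F\Xi\rangle=\hbar\,dK(\bar\Psi|F|\Xi).\tag{3.8}$$

Appendix A shows that $\langle\bar\Psi,\Xi\rangle^\dagger=\langle\bar\Xi,\Psi\rangle$, so $L^\dagger-L$ is exact.

By (3.8), and by varying $\phi$ along both $\psi$ and $i\psi$, stationarity means that $\int\langle\overline{\tau(\psi)},F\Phi\rangle=0$ for all compactly supported $\psi$. Suppose $F\Phi\ne0$. Being covariantly constant, it has a $y$-independent term of lowest degree, say $\hbar^m\chi(x)$. The lowest term of the integral is then $\hbar^m\int\bar\psi\chi\,\mathrm{vol}$, which is non-zero for some $\psi$. ∎

If $A$ is linear in $p$, the determinant in (3.1) uses up all the momenta and the $z_j$ drop out. For (2.5) this gives $L=\bar\phi\,\hat f\phi\,\mathrm{vol}$, as in [8]. A higher-spin vielbein $e^{ab}p_ap_b$ in $A$ produces new terms. For instance, one such vielbein and $n-1$ ordinary ones contribute to $\langle\bar\Psi,\Xi\rangle$ the form

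$$\frac{\hbar}{(n-1)!}\,\varepsilon_{ac_2\dots c_n}\,e^{ab}e^{c_2}\cdots e^{c_n}\,\big(\partial_b\bar\Psi\,\Xi-\bar\Psi\,\partial_b\Xi\big)\big|_{y=0}.$$

For spinors one takes $\mathbb C^r$ to be the spinor module with its Dirac form, so no supersymmetric FFS cocycle is needed. Finally, (3.8) shows that $K(\bar\Phi|F|\Phi)$ is closed on shell. It is the conserved $U(1)$ current in an arbitrary higher-spin background.

## 4 Higher-spin currents on a curved background

From now on $r=1$, the connection is (2.5), and the higher-spin fields are the coefficients of $f=\sum_sh^{a_1\dots a_s}p_{a_1}\cdots p_{a_s}$. For polynomial $f$ we may treat $\hbar$ as an imaginary number.

### 4.1 Generating function

Let $j_x(y)\,d^ny$ be the volume form in normal coordinates at $x$. The van Vleck determinant is the symmetric function $\Delta(x,\exp_xy)=j_x(y)^{-1}$.

**Theorem 2.** *Let $f$ be polynomial in $p$, and let $f$ or $\phi$ have compact support in $\mathscr X$. With $x_\pm=\exp_x(\pm u/2)$,*

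$$\int\bar\psi\,\hat f\phi\;\mathrm{vol}=\int f(x,-\hbar\partial_u)\Big[\Omega(x,u)\,\bar\psi(x_-)\,\phi(x_+)\Big]_{u=0}\mathrm{vol},\tag{4.1}$$

*where*

$$\Omega(x,u)=\frac{\Delta(x,x_+)^{1/2}\,\Delta(x,x_-)^{1/2}}{\Delta(x_-,x_+)}.$$

*Proof.* Let $k(x_1,x_2)$ be the kernel of $\hat f$ with respect to $\mathrm{vol}$. It is a finite sum of derivatives of the delta function on the diagonal, with smooth coefficients. It can therefore be restricted to submanifolds transverse to the diagonal.

Appendix B shows that $\tau(f)(x;y,p)$ is the Weyl symbol of $j_x^{1/2}\hat f\,j_x^{-1/2}$, written in normal coordinates at $x$. With respect to $d^ny$, this operator has kernel

$$j_x(y_1)^{1/2}\,k(\exp_xy_1,\exp_xy_2)\,j_x(y_2)^{1/2}.$$

By (2.2), the kernel of an operator with Weyl symbol $a$, at the pair $(y-\frac u2,y+\frac u2)$, is $a(y,\hbar\partial_u)\delta(u)$. Setting $y=0$ gives

$$k(x_-,x_+)=\Delta(x,x_+)^{1/2}\,\Delta(x,x_-)^{1/2}\,f(x,\hbar\partial_u)\,\delta(u).\tag{4.2}$$

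It remains to change variables from $(x_-,x_+)$ to $(x,u)$. Let $u_-$ be the parallel transport of $u$ to $x_-$. The map $(x,u)\mapsto(x_-,u_-)$ is the geodesic flow at time $-\frac12$, so it preserves $\mathrm{vol}\,d^nu$ by Liouville's theorem. At fixed $x_-$, the map $u_-\mapsto x_+=\exp_{x_-}u_-$ has Jacobian $\Delta(x_-,x_+)^{-1}$. Hence

$$\mathrm{vol}(x_-)\,\mathrm{vol}(x_+)=\Delta(x_-,x_+)^{-1}\,\mathrm{vol}(x)\,d^nu.\tag{4.3}$$

Multiply (4.2) by (4.3) and by $\bar\psi(x_-)\phi(x_+)$, and integrate by parts in $u$. ∎

Thus $h^{a_1\dots a_s}$ couples to $(-\hbar)^sJ_{a_1\dots a_s}$, where $J_s=J_{a_1\dots a_s}u^{a_1}\cdots u^{a_s}$ is defined by

$$\mathcal J(x,u)=\sum_s\frac{J_s}{s!}=\Omega(x,u)\,\big(e^{-u\cdot\nabla/2}\bar\phi\big)\big(e^{u\cdot\nabla/2}\phi\big).\tag{4.4}$$

This is the Taylor expansion of (1.2).

**Curvature expansion.** In a frame parallel along $\exp_x(tu)$, the Jacobi operator is $\mathsf R(t)^a{}_b=e^{t\,u\cdot\nabla}R^a{}_{cbd}u^cu^d$. We write $R_{uu}=\operatorname{tr}\mathsf R(0)=R_{ab}u^au^b$. Iterating the Jacobi equation, the solution that vanishes with unit velocity at time $a$ is

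$$\mathsf S(b,a)=(b-a)+\sum_{k\ge1}(-1)^k\!\int_a^b\!dt_k\cdots\!\int_a^{t_2}\!dt_1\,(b-t_k)\,\mathsf R(t_k)\,(t_k-t_{k-1})\cdots\mathsf R(t_1)\,(t_1-a).$$

The differential of the exponential map between the two points is $\mathsf S(b,a)/(b-a)$. Calling its determinant $j(a,b)$, we have

$$\Omega=\frac{j(-\frac12,\frac12)}{j(0,\frac12)^{1/2}\,j(0,-\frac12)^{1/2}}.\tag{4.5}$$

Every curvature correction to every current is now given by elementary integrals of polynomials.

At first order, $\log j(a,b)=-\int_a^b\frac{(b-t)(t-a)}{b-a}\operatorname{tr}\mathsf R(t)\,dt$. Therefore

$$\log\Omega=-\frac12\int_{-1/2}^{1/2}\big(\tfrac12-|t|\big)\,e^{t\,u\cdot\nabla}R_{uu}\,dt+O(R^2)=-\frac18\left(\frac{\sinh(u\cdot\nabla/4)}{u\cdot\nabla/4}\right)^{\!2}R_{uu}+O(R^2).\tag{4.6}$$

If $\mathsf R$ is constant, as on any locally symmetric space, then $\mathsf S(b,a)=\sin\big((b-a)\sqrt{\mathsf R}\big)/\sqrt{\mathsf R}$, and the whole series sums to

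$$\Omega=\det\cos\big(\tfrac12\sqrt{\mathsf R}\big).\tag{4.7}$$

In general $\Omega$ is even in $u$, and its $R^2$ terms at order $u^4$ contain no derivatives. So (4.6) and (4.7) give

$$\log\Omega=-\tfrac18R_{uu}-\tfrac1{384}(u\cdot\nabla)^2R_{uu}-\tfrac1{192}\operatorname{tr}\mathsf R(0)^2+O(u^6).$$

Let $B_s$ be the currents obtained from (4.4) by setting $\Omega=1$. Then

$$J_2=B_2-\tfrac14R_{uu}B_0,\qquad J_3=B_3-\tfrac34R_{uu}B_1,$$

$$J_4=B_4-\tfrac32R_{uu}B_2+\Big(\tfrac3{16}R_{uu}^2-\tfrac1{16}(u\cdot\nabla)^2R_{uu}-\tfrac18\operatorname{tr}\mathsf R(0)^2\Big)B_0.$$

The first two reproduce $\widehat{p^2}=\hbar^2(\nabla^2-\frac14R)$ and the spin-three current of [8].

The generating function printed in [8] has the first power of the ratio in (4.6) instead of its square. This matters for $s\ge4$. The square appears to have been lost in the last step there. The two integrals preceding it in [8, App. D] give $-\frac1{480}-\frac1{1920}=-\frac1{384}$ for the coefficient of $(u\cdot\nabla)^2R_{uu}$, in agreement with (4.6).

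### 4.2 Weyl-covariant field frame

The currents $J_s$ are not Weyl covariant. Let $n\ge3$ and $\nu=\frac{n-2}2$, and work modulo $u^2$, which amounts to keeping traceless parts. The Ricci-corrected derivatives of [17, 18] are

$$D_0=1,\qquad D_{k+1}=u\cdot\nabla\,D_k-m_k\,\frac{R_{uu}}{n-2}\,D_{k-1},\qquad m_k=k(k+\nu-1).$$

With $(\nu)_k$ the rising factorial, they give invariant pairings of the kind studied in [16, 18]:

$$\mathsf J_s=\sum_{k=0}^s\frac{(-1)^k\,D_k\bar\phi\;D_{s-k}\phi}{k!\,(s-k)!\,(\nu)_k\,(\nu)_{s-k}}.\tag{4.8}$$

We recall why these are covariant. Let $\delta g=2\sigma g$, $\delta\phi=-\nu\sigma\phi$ and $\sigma'=u\cdot\nabla\sigma$, with $u^\mu$ fixed. On a covariant tensor of rank $k$, the operator $u\cdot\nabla$ varies by $-2k\sigma'$. Also $\delta R_{uu}=-(n-2)\,u\cdot\nabla\sigma'$. Since $m_{k+1}=m_k+2k+\nu$, induction gives

$$\delta(D_k\phi)=-\nu\sigma D_k\phi-m_k\,\sigma'D_{k-1}\phi.$$

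The $\sigma'$ terms cancel pairwise in (4.8), so $\delta\mathsf J_s=-(n-2)\sigma\mathsf J_s$.

Theorem 2 relates these currents to those of the action. Shifting the midpoint in (1.2) along the geodesic gives

$$(u\cdot\nabla)^k\bar\phi\;(u\cdot\nabla)^l\phi=\partial_{t_1}^k\partial_{t_2}^l\;e^{\frac{t_1+t_2}2u\cdot\nabla}\,\frac{\mathcal J}{\Omega}\big(x,(t_2-t_1)u\big)\Big|_{t_1=t_2=0}.\tag{4.9}$$

Insert (4.9) in (4.8), contract with a traceless source $\mathsf h$, and integrate by parts. The coefficients of the currents $J_l$, $l\le s$, give the symbol that couples $\mathsf h$ to $\mathsf J_s$. This is the required field redefinition for every spin.

For $n=4$ and $s=3$ we find

$$36\,\mathsf J_3=\bar\phi\,(u\cdot\nabla)^3\phi-9\,u\cdot\nabla\bar\phi\,(u\cdot\nabla)^2\phi-7R_{uu}\,\bar\phi\,u\cdot\nabla\phi-\text{c.c.}=20J_3-\big(3(u\cdot\nabla)^2-R_{uu}\big)J_1.$$

Up to normalization and trace terms, this is the current of [5, eq. (2.21)]. Its symbol is therefore

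$$f=\mathsf h^{abc}p_ap_bp_c-\tfrac{\hbar^2}{20}\,\big(3\nabla_a\nabla_b-R_{ab}\big)\mathsf h^{abc}\,p_c.$$

### 4.3 Vacua of conformal higher-spin gravity

Let $n\ge4$ be even and set $\hbar=i$. A background with spins at most two is an operator

$$H=-(\nabla+i\mathsf A)^2+U.$$

The action $S_{\rm CHS}$ is the coefficient of $t^0$ in $\operatorname{Tr}e^{-t(H+\hat f)}$, with $f$ treated perturbatively [1–3]. By Duhamel's formula, its term linear in $f$ is minus the coefficient of $t^{-1}$ in $\operatorname{Tr}(\hat fe^{-tH})$. As usual, this term is computed on a closed Riemannian manifold, and the resulting local expression defines it in any signature. We call $H$ a *solution* if the term vanishes for all polynomial symbols $f$ with compact support in $\mathscr X$.

We use two classical facts. Let $\Gamma(x,x')$ be the squared geodesic distance.

- Near the diagonal, the heat kernel has the expansion $(4\pi t)^{-n/2}e^{-\Gamma/4t}\sum_kt^ka_k(x,x')$, which may be differentiated term by term [23, Thm. 2.30]. The $a_k$ are fixed by transport equations, which say that this series solves the heat equation formally. These equations make sense in any signature.
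- In Lorentzian signature the $a_k$ are Hadamard's coefficients, up to non-zero constants. Huygens' principle states that the local retarded and advanced Green functions are supported on the light cone. By Hadamard's criterion, it holds if and only if $a_{n/2-1}(x,x')=0$ for all nearby null-separated $x,x'$ [19].

**Theorem 3.** *The term of $S_{\rm CHS}$ linear in $f$ is*

$$-(4\pi)^{-n/2}\int f(x,-i\partial_u)\big[\Omega(x,u)\,V(x_+,x_-)\big]_{u=0}\,\mathrm{vol},\qquad V=\sum_{m\ge0}\frac{(-\Gamma/4)^m}{m!}\,a_{m+n/2-1},\tag{4.10}$$

*where $V$ is understood as a Taylor series along the diagonal. If the metric is Lorentzian and $H$ has analytic coefficients, then $H$ is a solution if and only if it satisfies Huygens' principle.*

Up to a constant, $V$ is the familiar coefficient of the logarithm in Hadamard's parametrix.

*Proof.* Equations (4.2) and (4.3) can be integrated against any smooth function of $(x_-,x_+)$. Integrating them against the heat kernel gives $\operatorname{Tr}(\hat fe^{-tH})$. Only finitely many $u$-derivatives occur, so we may expand $e^{-\Gamma/4t}$ in powers of $\Gamma=u^2$. The coefficient of $t^{-1}$ yields (4.10).

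Since $\Omega(x,0)=1$, the background is a solution exactly when $V$ vanishes to infinite order on the diagonal. Fix $x'$ and use normal coordinates $y$ centred there, so that $\Gamma=y^2$. We show that, as Taylor series in $y$,

$$V=0\quad\Longleftrightarrow\quad y^2\text{ divides }a_{n/2-1}.\tag{4.11}$$

By definition $V\equiv a_{n/2-1}$ modulo $y^2$, which gives the forward implication.

For the converse, view the formal heat kernel as a power series in $y$ whose coefficients are Laurent series in $t$. Its $t$-derivative has no $t^{-1}$ term, so the heat equation gives $HV=0$. Suppose $V$ is non-zero and divisible by $y^2$. Its lowest homogeneous part is then annihilated by the flat wave operator and is divisible by $y^2$. This contradicts the uniqueness of the decomposition of a polynomial into a harmonic part and a multiple of $y^2$. So (4.11) holds.

Finally, an analytic function vanishes on the light cone near its vertex if and only if each homogeneous Taylor term does. In Lorentzian signature this means that each term is divisible by $y^2$. The right side of (4.11), imposed for all $x'$, is therefore Hadamard's criterion. ∎

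**Four dimensions.** Take $H=-\nabla^2+\frac16R$, so that only the metric is switched on. Günther proved that Huygens' principle holds on plane waves [20],

$$ds^2=2\,dx^+dx^-+k_{ij}(x^+)\,x^ix^j\,(dx^+)^2+dx^idx^i.$$

McLenaghan proved that flat space and plane waves are the only Ricci-flat spacetimes on which it holds [21]. By Theorem 3, *analytic plane waves solve the field equations of all spins, and they are, with flat space, the only analytic Ricci-flat solutions.*

In particular, the Schwarzschild and Kerr metrics of non-zero mass are not solutions when all other fields vanish. Bach-flatness, which was expected to suffice in [4, 5], is only the spin-two member of the equations generated by (4.10).

## 5 Discussion

The coupling of matter to conformal higher-spin fields can be written with an integral over an $n$-simplex, and its gauge invariance follows from Stokes' theorem. For the gravitational connection, the single function $\Omega$ carries all curvature corrections to the scalar currents.

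For general $A$ and $F$, Theorem 1 is an identity of formal series, as is the Fedosov construction itself. Theorem 2 is an exact identity for differential operators. It does not say that the currents are separately conserved, which already fails at spin three on a general background [5].

Theorem 3 imposes the field equations of every spin, but on backgrounds whose fields of spin greater than two vanish. It leaves open whether a black hole can be completed to a solution by switching these fields on. Formula (4.10) provides the source terms for that problem.

## A More on the cocycle

**Change of frame.** The map $\mathcal V$ is invariant under constant $SL(n)$ transformations and under constant unitary changes of frame in $\mathbb C^r$. A local change of frame also shifts $A$ by a one-form valued in elements $\ell=M^a{}_b\,y^bp_a+\hbar N$, with $N$ a matrix independent of $y$ and $p$. It suffices to show that $K(\bar\Psi|\ell|\Xi)=0$ for every one-form $A$, flat or not. The derivative of $\langle\bar\Psi,\Xi\rangle$ along such a shift then vanishes identically.

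The determinant in (3.1) annihilates $N$, and it uses up the single momentum in the other term of $\ell$. The points $z_j$ therefore reduce to points $z'_0,\dots,z'_{n-1}$ built from the remaining $n-1$ entries, with times $1=t'_0\ge t'_1\ge\dots\ge t'_{n-1}\ge t'_n=0$.

When $\ell$ is in slot $k$, it supplies the column $Mz'_{k-1}$ of the determinant. The sign $(-1)^{k-1}$ moves this column to the first place. The time attached to $\ell$ integrates to $t'_{k-1}-t'_k$, and everything else is independent of $k$. The sum over $k$ vanishes because

$$\sum_{j=0}^{n-1}(t'_j-t'_{j+1})\,z'_j=\hbar\sum_it'_i\,\partial_{p_i}-\hbar\sum_i\partial_{p_i}\sum_{j\ge i}(t'_j-t'_{j+1})=0.$$

**Reality.** The operation $\dagger$ reverses the order of the factors in (3.1) and sends $z_j$ to

$$-z_j=\hbar\sum_i(1-t_i)\,\partial_{p_i}-\hbar\sum_{i>j}\partial_{p_i}.$$

After the relabelling $p_i\to p_{n+1-i}$, $t_i\to1-t_{n+1-i}$, this becomes $z_{n-j}$. The determinant acquires the sign $(-1)^{n(n-1)/2}$, and reversing the $n$ one-forms gives the same sign. Hence $\langle\bar\Psi,\Xi\rangle^\dagger=\langle\bar\Xi,\Psi\rangle$.

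**Relation to the FFS trace.** The trace is $\mathrm{Tr}_A(a_0)=\int_{\mathscr X}\int d^np\,\mu(a_0|A,\dots,A)$. In the formula for $\mu$ in [8, App. C], the sum over order-preserving maps integrates out $n$ of the $2n$ simplex variables. Up to a constant, $\mu$ is then the antisymmetrization in $a_1,\dots,a_n$ of

$$\int d^n\theta\;\exp\Big[\hbar\!\!\sum_{0\le i<j\le n}\!\!\big(\tfrac12+\theta_i-\theta_j\big)\pi_{ij}\Big]\det(\partial_{p_1},\dots,\partial_{p_n})\prod_{i=0}^na_i(y_i,p_i)\Big|_{y_i=0,\;p_i=p}.\tag{A.1}$$

Here $0=\theta_0\le\theta_1\le\dots\le\theta_n\le1$ and $\pi_{ij}=\partial_{y_i}\!\cdot\partial_{p_j}-\partial_{p_i}\!\cdot\partial_{y_j}$. When $a_1=\dots=a_n=A$, the antisymmetrization only contributes a factor $n!$.

Take $a_0=\Xi*\delta(p)*\bar\Psi$, and let $a_1,\dots,a_n$ have the form (2.1). The terms $\frac\hbar2\pi_{ij}$ build the product $a_0*\dots*a_n$. Writing $\partial_y=\sum_j\partial_{y_j}$ and $\partial_p=\sum_j\partial_{p_j}$, the rest of the exponent is

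$$\hbar\sum_{i,j}\theta_i\,\pi_{ij}=\hbar\sum_{i\ge1}\theta_i\,\partial_{y_i}\!\cdot\partial_p+\sum_{i\ge1}\theta_i\,v_i\cdot\partial_y.$$

The first sum produces total $p$-derivatives of distributions supported at $p=0$, and these integrate to zero. The second sum moves the point of evaluation to $y=\sum_i\theta_iv_i$.

The Wigner function intertwines the star product with the Fock actions, and $\int d^np\;\Xi*\delta(p)*\bar\Psi=\Xi\,\bar\Psi$ [8, §3]. Together with (2.2), this gives

$$\int d^np\,(a_0*\dots*a_n)(y,p)=(\bar\Psi a_1\cdots a_n)(y)\,\Xi(y)=\big[\bar\Psi\,(a_1\cdots a_n\Xi)\big](y-b_n).$$

With $t_i=1-\theta_i$, the point $y-b_n$ is $-\sum_it_iv_i$. The momentum integral of (A.1) is therefore exactly (3.2). Since $F*\mathcal W_\phi=(F\Phi)*\delta(p)*\bar\Phi$, this completes the proof of Theorem 1(a).

## B Lifts and the exponential map

**The connection.** This step follows the idea of [12]. Put $E_x(y)=\exp_x(y^ae_a)$, and define one-forms $A^a(x;y)$ by

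$$d_xE=A^a\,\partial E/\partial y^a.$$

We show that the Taylor series of $A^ap_a$ is the connection (2.5).

The vector fields $\partial_\mu-A^a_\mu\partial_{y^a}$ annihilate $E$. Their commutators also annihilate $E$ and have only $y$-components. They vanish because $E_x$ is a local diffeomorphism. On symbols linear in $p$, the bracket $\frac1\hbar[\,\cdot\,,\cdot\,]_*$ is minus the Lie bracket of vector fields, so $A^ap_a$ is flat.

Now move $x$ in a direction $v$ while transporting $y^ae_a$ in parallel. Then $E$ moves by

$$\big(A^a(v)-\omega^a{}_b(v)\,y^b\big)\,\partial E/\partial y^a.$$

This is the value at time one of the Jacobi field along $E_x(ty)$ with initial position $v$ and zero initial velocity. Similarly, $v'^a\,\partial E/\partial y^a$ is the value of the Jacobi field with zero initial position and initial velocity $v'$.

In a parallel frame these two values are $v+O(y^2)$ and $v'+O(y^2)$. They coincide exactly when $v=v'=y$. Hence $A^a=e^a+\omega^a{}_by^b+\gamma^a$, with $\gamma^a=O(y^2)$ and $y^be_b^\mu\gamma^a_\mu=0$. By uniqueness, $A^ap_a$ is (2.5).

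**Wave functions.** In Weyl ordering, $\frac1\hbar A^ap_a$ acts on the Fock space as $-(A^a\partial_a+\frac12\partial_aA^a)$. This is minus the Lie derivative on half-densities. By the definition of $A^a$, the pull-back by $E_x$ of a fixed half-density on $\mathscr X$ is therefore covariantly constant. Applying this to $\phi\,|\mathrm{vol}|^{1/2}$, and using $j_x(0)=1$, we obtain the identity of Taylor series

$$\tau(\phi)(x;y)=j_x(y)^{1/2}\,\phi(\exp_xy).\tag{B.1}$$

**Symbols.** Let $P$ be a differential operator on $\mathscr X$. Let $F(x;y,p)$ be the Weyl symbol of $j_x^{1/2}P\,j_x^{-1/2}$ in normal coordinates at $x$. By (B.1),

$$F\,\tau(\phi)=\tau(P\phi)\quad\text{for all }\phi.$$

Taking the covariant derivative shows that $dF+\frac1\hbar[A,F]_*$ annihilates every $\tau(\phi)$. At a given point, $\tau(\phi)$ can be any polynomial in $y$, and the Fock representation is faithful. So $F$ is covariantly constant. With $f=F|_{y=0}$, we conclude that $F=\tau(f)$ and $P=\hat f$.

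The part of $f$ of highest order in $p$ is the principal symbol of $P$. By induction on the order, every polynomial $f$ arises in this way. This is the statement used in the proof of Theorem 2.

## References

[1] A. A. Tseytlin, *On limits of superstring in $AdS_5\times S^5$*, hep-th/0201112.

[2] A. Y. Segal, *Conformal higher spin theory*, hep-th/0207212.

[3] X. Bekaert, E. Joung, J. Mourad, *Effective action in a higher-spin background*, arXiv:1012.2103.

[4] M. Grigoriev, A. A. Tseytlin, *On conformal higher spins in curved background*, arXiv:1609.09381.

[5] M. Beccaria, A. A. Tseytlin, *On induced action for conformal higher spins in curved background*, arXiv:1702.00222.

[6] T. Basile, M. Grigoriev, E. Skvortsov, *Covariant action for conformal higher spin gravity*, arXiv:2212.10336.

[7] B. Feigin, G. Felder, B. Shoikhet, *Hochschild cohomology of the Weyl algebra and traces in deformation quantization*, Duke Math. J. 127 (2005) 487.

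[8] T. Basile, S. Dhasmana, E. Skvortsov, *Scalar field on a higher-spin background via Fedosov quantization*, JHEP 07 (2025) 149, arXiv:2412.20459.

[9] S. Dhasmana, *Interactions of conformal and partially massless higher spin fields*, arXiv:2602.00894.

[10] T. Basile, E. Skvortsov, *A simple construction of heat kernels and conformal anomalies via Fedosov deformation quantization*, arXiv:2608.23784.

[11] A. A. Sharapov, E. D. Skvortsov, *Hochschild cohomology of the Weyl algebra and Vasiliev's equations*, arXiv:1705.02958.

[12] B. Fedosov, *Pseudo-differential operators and deformation quantization*, in *Quantization of Singular Symplectic Quotients*, Birkhäuser (2001).

[13] S. A. Fulling, *Pseudodifferential operators, covariant quantization, the inescapable Van Vleck–Morette determinant, and the R/6 controversy*, Int. J. Mod. Phys. D 5 (1996) 597.

[14] M. Bordemann, N. Neumaier, S. Waldmann, *Homogeneous Fedosov star products on cotangent bundles II*, q-alg/9711016.

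[15] J. Dereziński, A. Latosiński, D. Siemssen, *Pseudodifferential Weyl calculus on (pseudo-)Riemannian manifolds*, arXiv:1806.01572.

[16] M. Eastwood, *Higher symmetries of the Laplacian*, hep-th/0206233.

[17] D. M. J. Calderbank, T. Diemer, V. Souček, *Ricci-corrected derivatives and invariant differential operators*, math/0310311.

[18] J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, arXiv:0904.3311.

[19] P. Günther, *Huygens' Principle and Hyperbolic Equations*, Academic Press (1988).

[20] P. Günther, *Ein Beispiel einer nichttrivialen Huygensschen Differentialgleichung mit vier unabhängigen Variablen*, Arch. Rational Mech. Anal. 18 (1965) 103.

[21] R. G. McLenaghan, *An explicit determination of the empty space-times on which the wave equation satisfies Huygens' principle*, Proc. Cambridge Philos. Soc. 65 (1969) 139.

[22] B. Fedosov, *A simple geometrical construction of deformation quantization*, J. Diff. Geom. 40 (1994) 213.

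[23] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer (1992).
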